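\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fa}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\mathds{1}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newenvironment{pf}{\par\noindent{\em Proof:}}{\hspace*{\fill}$\square$\par\medskip}

\begin{document}
\title[Limits of the maximum-entropy inference]{Limits of the
maximum-entropy inference: Few-body Hamiltonians with the optimal number
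of ancillas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many idle qubits must be appended to a quantum state to make it
a limit of maximum-entropy states of $k$-party marginals. For Gibbs states
of $n$-qubit Hamiltonians described by $s$ two-qubit gates,
$n\leq s\leq4^n$, we prove that the worst-case number has the exact order
$\log n+\min\{s/n^{k-1},s^{1/k}\}$ for every fixed $k\geq2$. Equivalently,
this is the ancilla cost of simulating many-body interactions by $k$-body
interactions. It is attained with polynomial interaction strength. In
particular, $O(n)$ interactions of bounded order reduce to two-body
interactions with $O(\log n)$ ancillas in total, where the usual gadgets
need a number linear in $n$. As an application, the irreducible
correlation beyond pairs of $N$ qubits has jumps of $N-O(\log N)$ bits.
\end{abstract}
\maketitle

\section{Introduction}

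Following Jaynes \cite{Jaynes}, one reconstructs a many-party state from
its $k$-party marginals by maximizing the entropy. The entropy gained in
doing so measures the correlations that no $k$ parties can see. These are
the {\em irreducible correlations} of Linden et al.\ and Zhou
\cite{LPW,Zhou}. Weis and Knauf \cite{WK,Weis} found that the quantum
maximum-entropy inference can be discontinuous, and Chen et al.\
\cite{Chen} related this to phase transitions. Rodman, Spitkovsky,
Szko{\l}a and Weis \cite{RSSW} explained such discontinuities through
convex geometry. Their many-party example is the GHZ state of three
qubits, which carries one bit of irreducible correlation although it is a
limit of states carrying none.

If irreducible correlation is to describe many-body systems, one needs to
know how far this effect goes in large systems. The states in question
form the closure of the family of Gibbs states of $k$-body Hamiltonians.
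Certain states stay away from that family. Haselgrove et al., Van den Nest
et al., and Huber and G\"uhne \cite{HNO,VdN,HG} have proved results of
this kind for code states and graph states.

The obstruction disappears when sufficiently many {\em ancillas}, qubits
idling in the state $\ket0$, are appended. This follows from the
perturbation gadgets of Kempe et al.\ and of Oliveira and Terhal
\cite{KKR,OT}, which underlie the theory of Hamiltonian simulation
\cite{BH,CMP}. These gadgets spend at least one ancilla on each
interaction they reduce. Chia et al.\ \cite{CHLS} have recently encoded a
verification circuit of $s$ gates in the ground energy of a $k$-body
Hamiltonian with $O(s^{1/(k-1)})$ additional qubits. They ask for a
two-body construction that preserves the size of the system. Braida et
al.\ \cite{BCR} approximate a rank-one projection on $n$ qubits with
$O(\log n)$ ancillas, using $O(\log n)$-body interactions.

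In this article we determine the number of ancillas up to a constant
factor. Let $m_k(n,s)$ be the number needed for the Gibbs states of all
$n$-qubit Hamiltonians of {\em length} $s$. The length, defined in
Sec.~\ref{sec:pre}, counts two-qubit gates. For a sum of Pauli strings it
is at most twice the total weight. Our main result,
Thm.~\ref{thm:main}, is
\[
m_k(n,s)=\Theta\Big(\log n+\min\Big\{\frac{s}{n^{k-1}},\,s^{1/k}\Big\}\Big),
\qquad n\leq s\leq4^n,
\]
for every fixed $k\geq2$. The construction reproduces the whole
Hamiltonian on the original qubits, with couplings polynomial in $n$, $s$
and the inverse accuracy. The number of ancillas does not depend on the
accuracy.

Sec.~\ref{sec:med} recalls second-order perturbation theory. In
Sec.~\ref{sec:words} we apply it to products of collective operators, so
that one ancilla serves many interactions at once. In Sec.~\ref{sec:addr}
a conservation law lets a register of logarithmic size select a single
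qubit, and then a single coupling constant. The couplings thus become a
read-only memory. In Sec.~\ref{sec:upper} we store a circuit in this
memory and obtain the upper bound. The lower bounds in
Sec.~\ref{sec:lower} come from a rank estimate and from semialgebraic
dimension. They hold for couplings of any strength.

In Sec.~\ref{sec:irr} we return to correlations. With $O(\log n)$
ancillas, every state prepared by $n^{k-1}$ gates is a limit of states
without irreducible correlation beyond order $k$. For $k=2$ the resulting
jump can be nearly the largest entropy the system can hold. Without any
ancillas, the ring cluster state has inverse polynomial fidelity with the
unique ground state of a two-body Hamiltonian.

There is a classical counterpart, the quadratization of pseudo-Boolean
functions. Boros et al.\ \cite{BCRH} have shown that logarithmically many
auxiliary bits are necessary and sufficient for parity and for a positive
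monomial. We borrow their device of comparing a linear form with a binary
register. Dimension counts were used in that setting by Anthony et al.\
\cite{ABCG}.

\section{Preliminaries}\label{sec:pre}

This section defines the number $m_k(n,s)$ and translates it into the
language of Hamiltonian simulation. Throughout, $k\geq2$ is fixed and
implied constants may depend on $k$.

A {\em Pauli string} is a tensor product of the matrices $\id,X,Y,Z$, and
its {\em weight} is the number of factors other than $\id$. An operator on
qubits is {\em $k$-body} if it is a complex linear combination of Pauli
strings of weight at most $k$. No geometry is imposed. A {\em Hamiltonian}
is a hermitian operator. We write $\re F:=(F+F^*)/2$ and, on the $j$-th
qubit,
\[
q_j:=\kb11,\qquad\sigma_j:=\kb10.
\]
The symbol $\ket+$ denotes the normalized sum of all basis vectors of any
number of qubits, and $\ket-:=(\ket0-\ket1)/\sqrt2$.

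The {\em Gibbs state} of $H$ is $\rho_H:=e^{-H}/\trace e^{-H}$. Let
$\cG_k(N)$ be the set of Gibbs states of $k$-body Hamiltonians on $N$
qubits. For a state $\rho$ let $\rho^{(k)}$ be the tuple of its $k$-party
marginals. The {\em maximum-entropy inference} $\rho^*(\rho^{(k)})$ is the
state of largest von Neumann entropy $S$ with these marginals, and
\[
C_{>k}(\rho):=S(\rho^*(\rho^{(k)}))-S(\rho)
\]
is the {\em irreducible correlation beyond order $k$}. The following is
due to Wichmann \cite{Wichmann}, see also Sec.~4 of \cite{RSSW}.

\begin{fa}[Norm closure]\label{fa:closure}
The set of $N$-qubit states with $C_{>k}=0$ contains $\cG_k(N)$ and is
contained in the norm closure $\overline{\cG_k(N)}$.
\end{fa}

\begin{defn}[Length]
A Hamiltonian on $n$ qubits has {\em length} $s$ if it can be written as
\begin{equation}\label{eq:length}
H=\sum_{t=1}^sW_t^*O_tW_t,\qquad W_t=U_t\cdots U_1,
\end{equation}
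where the unitary $U_t$ and the hermitian operator $O_t$ act on one pair
of qubits $(a_t,b_t)$. We denote by $m_k(n,s)$ the least $m$ such that
\[
\rho_H\otimes\kb00^{\otimes m}\in\overline{\cG_k(n+m)}
\]
holds for all $n$-qubit Hamiltonians $H$ of length $s$.
\end{defn}

Trivial steps may be appended to (\ref{eq:length}), and a scalar may be
added to $O_1$. So we can always assume $H\succeq\id$.

\begin{ex}\label{ex:length}
A real multiple of a Pauli string of weight $w\geq1$ has length $w$,
because $w-1$ gates conjugate it to a one-qubit operator. By undoing the
gates after each string, a real combination of strings of total weight $w$
has length $2w$. If a circuit $U$ of $s$ two-qubit gates prepares
$\psi=U\ket{0\ldots0}$, then
\begin{equation}\label{eq:parent}
\id+U(q_1+\cdots+q_n)U^*
\end{equation}
has length $s+n$, eigenvalues $1,\ldots,n+1$, and the unique ground state
$\psi$.
\end{ex}

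We use a resolvent version of the notion of simulation in \cite{BH,CMP}.

\begin{defn}[Simulation]
Let $H,H'$ be positive definite and let $J$ be an isometry from the space
of $H$ into that of $H'$. We say $H'$ {\em $\delta$-simulates $H$ via $J$}
if
\[
\|H'^{-1}-JH^{-1}J^*\|\leq\delta.
\]
If $Jx=x\otimes\omega$ for a product vector $\omega$ of $m$ qubits, we say
that $H'$ $\delta$-simulates $H$ {\em with $m$ ancillas}.
\end{defn}

One-qubit unitaries preserve the class of $k$-body operators, so we may
take $\omega=\ket{0\ldots0}$. Simulations compose, and their errors add.

\begin{lem}\label{lem:equiv}
Let $H\succeq\id$ act on $n$ qubits. Then
$\rho_H\otimes\kb00^{\otimes m}$ lies in $\overline{\cG_k(n+m)}$ if and
only if for every $\delta>0$ some $k$-body Hamiltonian $\delta$-simulates
$H$ with $m$ ancillas.
\end{lem}
\begin{pf}
After adding scalars, the first statement says that
$e^{-H_j}\to Je^{-H}J^*$ for some $k$-body Hamiltonians $H_j$. The second
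says that $H_j^{-1}\to JH^{-1}J^*$ for some positive definite ones. The
map $y\mapsto e^{-1/y}$, $0\mapsto0$, is a homeomorphism of $[0,\infty)$
onto $[0,1)$, and $\|e^{-H}\|<1$. So the continuity of the functional
calculus gives both implications.
\end{pf}

\section{Mediators}\label{sec:med}

All our reductions rest on one estimate. It is a form of the standard
second-order reduction \cite{OT,BH}, which we prove for completeness.

\begin{lem}[Second order]\label{lem:second}
Let $A,V,D$ be hermitian with $\|A\|,\|V\|\leq N$, $N\geq1$, and let $\Pi$
project onto the kernel of $D$. Assume $D\succeq(\id-\Pi)/2$ and
$\Pi V\Pi=0$. Let $D^{-1}$ be the inverse of $D$ on its range, and assume
that
\[
E:=\Pi A\Pi-\Pi VD^{-1}V\Pi
\]
satisfies $E\succeq\id/4$ as an operator on the kernel of $D$. There is an
absolute constant $c$ such that for $0<\delta\leq1$ and
$\lambda\geq cN^3/\delta$ the Hamiltonian $H':=A+\lambda V+\lambda^2D$
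$\delta$-simulates $E$ via the inclusion.
\end{lem}
\begin{pf}
With respect to $\Pi$ and $\id-\Pi$ write
\[
H'=\begin{bmatrix}\Pi A\Pi&B^*\\B&F\end{bmatrix},\qquad
B=\lambda V\Pi+O(N),\quad F=\lambda^2D+O(\lambda N).
\]
For $\lambda\geq8N$ we have $F\succeq\lambda^2\id/4$ and
$F^{-1}=\lambda^{-2}D^{-1}+O(N/\lambda^3)$. Hence $F^{-1}B=O(N/\lambda)$,
and the Schur complement is
\[
E':=\Pi A\Pi-B^*F^{-1}B=E+O(N^3/\lambda).
\]
For large $c$ we get $E'\succeq\id/8$, so $H'$ is positive definite. The
claim follows from
\[
H'^{-1}=\begin{bmatrix}\id\\-F^{-1}B\end{bmatrix}E'^{-1}
\begin{bmatrix}\id&-B^*F^{-1}\end{bmatrix}
+\begin{bmatrix}0&0\\0&F^{-1}\end{bmatrix}.
\]
\end{pf}

We will use three moves, each of which simulates a given $E\succeq\id/4$.
\begin{itemize}
\item[(A)] {\em Approximation.} Every Hamiltonian within norm distance
$\delta/32$ of $E$ $\delta$-simulates $E$, by the resolvent identity.
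\item[(P)] {\em Penalty.} If $E$ is the compression of $A$ to the kernel
of $D$, then $A+\lambda^2D$ simulates $E$. This is
Lemma~\ref{lem:second} with $V=0$.
\item[(M)] {\em Mediators.} Let
$E=A-\sum_\ell B_\ell^*D_\ell^{-1}B_\ell$ with $D_\ell\succeq\id/2$. Take
one new qubit for each $\ell$. Then $E$ is simulated by
\[
A+2\lambda\sum_\ell\re(B_\ell\sigma_\ell)+\lambda^2\sum_\ell D_\ell q_\ell.
\]
Indeed, $D=\sum_\ell D_\ell q_\ell$ preserves each basis configuration of
the new qubits, and equals $D_\ell$ when only qubit $\ell$ is excited. The
operators $B_\ell,D_\ell$ need not commute.
\end{itemize}

Every chain of moves below starts from a Hamiltonian $\succeq\id/2$ and
has total error at most one. So all its members are $\succeq\id/3$, and
the hypothesis on $E$ is met. Each move raises the norms to at most a
polynomial in the previous norms, the number of terms and $1/\delta$. The
same is then true for a bounded number of moves.

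\section{Words and Filters}\label{sec:words}

Here we show that a product of collective operators costs few ancillas,
however many Pauli strings it contains.

If $G$ is a one-body Hamiltonian with integer eigenvalues, we call the
projection $[G=0]$ onto its kernel a {\em filter} with {\em generator}
$G$. We write $[G=G']$ for $[G-G'=0]$. A {\em register} is a list of $b$
qubits. Its {\em value} is the one-body operator
$\nu=\sum_{j=0}^{b-1}2^jq_j$, and we label its basis vectors by their
values.

\begin{defn}
A {\em word} is a product of one-body operators, filters, and at most one
further factor, the {\em core}, which is a $(k-1)$-body operator.
\end{defn}

\begin{pro}\label{pro:words}
Let the Hamiltonian $H\succeq\id/2$ be a sum of $L$ words with at most $d$
factors each. Let the factors have norm at most $N$ and the generators of
the filters norm at most $M$, where $M,N\geq2$. Then for $0<\delta\leq1$ a
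$k$-body Hamiltonian of norm $(LMN/\delta)^{O(1)}$ $\delta$-simulates $H$
with $O(L+\log M)$ ancillas. The constants depend only on $d$.
\end{pro}
\begin{pf}
We first describe how to {\em strip} the outer factors from a term
$\re(FCF')$. For $p=0,1,2,3$ put
\[
B_p:=F^*+i^pF',\qquad C_p:=\re(i^{-p}C),\qquad D_p:=\id+\mu C_p,
\]
where $\mu>0$ and $\mu\|C\|\leq1/2$. Polarization gives
\[
\re(FCF')=\tfrac14\sum_pB_p^*C_pB_p.
\]
We have $D_p\succeq\id/2$ and
$\|C_p-\mu^{-1}(\id-D_p^{-1})\|\leq2\mu\|C\|^2$. So for inverse polynomial
$\mu$ the move (A) replaces the term by
\[
\frac1{4\mu}\sum_p\big(B_p^*B_p-B_p^*D_p^{-1}B_p\big).
\]
The move (M), with four new qubits, replaces this by a real combination of
the {\em by-products}
\[
B_p^*B_p,\qquad\re(B_p\sigma_p),\qquad q_p
\]
and the {\em remainders} $\re(i^{-p}Cq_p)$. If $F,F'$ are one-body, then
the by-products are two-body. Any number of terms can be stripped in one
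round, that is, with one use of (A) and one of (M).

{\em Step 1: Isolating the cores.} The Hamiltonian $H$ is the sum of the
real parts of its words. We give each word a core $T$, inserting $\id$ if
necessary. In each round we strip from every word one outer factor other
than the core, taking $F=\id$ or $F'=\id$. The new projection $q_p$
commutes with all factors of the remainder. We keep it next to the core
and do not strip it in this step.

If the stripped factor is a filter $\Pi=[G=0]$, then the by-products are
real combinations of one-body Hamiltonians and of $\Pi$, $\Pi X$, $\Pi Y$,
where $X,Y$ act on a new qubit. These are combinations of filters, because
for a rank-one projection $e$ on the new qubit
\[
\Pi e=[2G+\id-e=0].
\]
After at most $d$ rounds we have a two-body Hamiltonian, plus $O(L)$ real
multiples of filters whose generators have norm at most $2M+1$, plus
$O(L)$ terms
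\begin{equation}\label{eq:cores}
\re(Tq_1\cdots q_j),\qquad j\leq d.
\end{equation}
Here $T$ is $(k-1)$-body and $q_1,\ldots,q_j$ act on distinct new qubits.

{\em Step 2: Removing the filters.} Append a single register of
$b=O(\log M)$ qubits with value $\nu$, where $2^b\geq2M+1$. For each
filter left by Step~1, the compression $2^b\bra+[G=\id+\nu]\ket+$ over
this register is the projection onto the positive eigenspaces of $G$.
Therefore
\[
[G=0]=\id-2^b\bra+\big([G=\id+\nu]+[-G=\id+\nu]\big)\ket+.
\]
We use this for all filters with a positive coefficient, and apply (P)
with the one-body penalty $\sum\kb--$ on the register. Now every filter
occurs in a term $-c[G=0]$ with $c>0$.

Since $G$ has integer eigenvalues, this term is within $c/\Lambda$ of
$-c(\id+\Lambda G^2)^{-1}$. For polynomially large $\Lambda$, the moves
(A) and (M) replace it by a real combination of $X$, $q$ and $GqG$, where
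$X,q$ act on a new qubit. Stripping both factors $G$ from $GqG$ leaves only
two-body terms.

{\em Step 3: Shortening the terms} (\ref{eq:cores}). If $j\geq2$, strip
$F=q_1$ and $F'=q_j$. The by-products are two-body, and the remainders
have the form (\ref{eq:cores}) with $j-1$ projections. After fewer than
$d$ rounds we have $j\leq1$, so all terms are $k$-body.

There are $O(d)$ rounds. Each multiplies the number of terms still to be
treated by a constant, and uses a constant number of qubits per term. The
only other ancillas are those of the register in Step~2.
\end{pf}

\section{Addresses and Tables}\label{sec:addr}

We now use words to address single qubits and to read stored numbers. The
principle resembles the selection of a spin by its frequency in a field
gradient, with filters in place of pulses.

Consider a system of $n\geq k$ qubits together with $O(n)$ further qubits.
All registers in this section have $O(\log n)$ qubits. A {\em compressed
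word} is an operator $\bra+w\ket+$, where the word $w$ acts on the given
qubits and on additional {\em work qubits}, over which the compression is
taken. We require that $w$ has $O(1)$ factors and that the generators of
its filters have norm $n^{O(1)}$. A product of two compressed words, at
most one of which has a core, is a compressed word: give them disjoint
work qubits.

An operator is {\em elementary} if it is a sum of $O(1)$ compressed words
without core, with $O(\log n)$ work qubits and factors of norm $n^{O(1)}$.
This property is preserved by boundedly many sums, products and adjoints.

Given a list of qubits numbered $0,\ldots,r-1$ and a disjoint register
with value $\alpha$, we define the {\em addressed Pauli operators}
\[
P[\alpha]:=\sum_{a=0}^{r-1}[\alpha=a]\,P_a,\qquad P\in\{X,Y,Z\},
\]
where $P_a$ acts on qubit $a$. We also put $\id[\alpha]:=\id$.

\begin{lem}[Addressing]\label{lem:addr}
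The operators $\Omega:=\sum_{u,v}\kb uv$ and
$\Theta:=\sum_{t\geq1}\kb t{t-1}$ on a register, and the addressed Pauli
operators, are elementary.
\end{lem}
\begin{pf}
The operator $\Omega$ is a multiple of the filter generated by
$\sum\kb--$. Let $F$ be elementary, and let $G,G'$ be generators of norm
$n^{O(1)}$ with $G\succeq0$. Take a new register of $b$ work qubits with
value $\nu$, where $2^b>\|G\|$. Then
\begin{equation}\label{eq:match}
\sum_g[G'=g]\,F\,[G=g]=2^b\bra+[G'=\nu]\,F\,[G=\nu]\ket+
\end{equation}
is elementary. For a register with value $\tau$, the choice $G=\tau$,
$G'=\tau-\id$, $F=\Omega$ gives $\Theta$.

Next take $G=\sum_jjq_j$, $G'=G-\alpha$ and $F=\sum_j\sigma_j$, with sums
over the list. As $\sigma_j$ raises $G$ by exactly $j$, the operator
(\ref{eq:match}) equals $R:=\sum_a[\alpha=a]\sigma_a$. Finally,
$X[\alpha]=R+R^*$, $Y[\alpha]=i(R-R^*)$ and $Z[\alpha]=R^*R-RR^*$.
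\end{pf}

Let $2^b$ be the largest power of two not exceeding $n/(k-1)$, and let
$r=O(n)$ be a power of two. A {\em clock} is a register, disjoint from the
system, with $r2^{(k-1)b}$ basis vectors $\ket t$. For a complex function
$f$ on these values put
\[
\hat f:=\sum_tf(t)\kb tt.
\]

\begin{lem}[Tables]\label{lem:table}
The operator $\hat f$ is a sum of $O(r)$ compressed words on the clock and
the system, with $r+O(\log n)$ work qubits in total. The factors have norm
at most $n^{O(1)}(1+\max|f|)$.
\end{lem}
\begin{pf}
Let block $0$ consist of $r$ work qubits, and let blocks $1,\ldots,k-1$ be
disjoint sets of $2^b$ system qubits each. Split the clock into registers
with values $\tau_0,\ldots,\tau_{k-1}$, such that the values of $\tau_j$
number the qubits of block $j$. Each $t=(t_0,\ldots,t_{k-1})$ then selects
one qubit from every block. Let $Z^t$ be the product of $Z$ over these
qubits, and put
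\[
T:=\sum_uf(u)Z^u,\qquad
\Delta_j(F):=\tfrac12\big(F-X[\tau_j]\,F\,X[\tau_j]\big),
\]
where $\tau_j$ addresses block $j$. On the subspace where the clock reads
$t$, the map $\Delta_j$ fixes $Z^u$ if $u_j=t_j$ and annihilates it
otherwise. Since $(Z^t)^2=\id$, we obtain
\[
\hat f=Z[\tau_0]\cdots Z[\tau_{k-1}]\cdot
(\Delta_0\circ\cdots\circ\Delta_{k-1})(T).
\]
By Lemma~\ref{lem:addr} the right-hand side is a sum of $2^k$ terms $FTF'$
with elementary $F,F'$. Grouping by $u_0$ writes $T$ as a sum of $r$
products of a one-qubit operator and a $(k-1)$-body operator. The same
work qubits of $F,F'$ serve for all $r$ summands. Compression over block
$0$ does not change $\hat f$, which acts trivially there.
\end{pf}

Notice that the system qubits help to store $f$, and yet $\hat f$ acts on
them as the identity.

\section{The Upper Bound}\label{sec:upper}

We combine the tables with the history states of Feynman and Kitaev
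\cite{KSV}. Nearly all weight is put on the initial time. See \cite{BC}
for history states with non-uniform weights.

\begin{thm}\label{thm:upper}
For every $k\geq2$ there is a constant $C$ with the following property.
Let $n\geq k$, $h\geq1$ and $0<\delta\leq1$. Let $H\succeq\id$ be an
$n$-qubit Hamiltonian of the form {\rm(\ref{eq:length})} with
$\|O_t\|\leq h$. Then a $k$-body Hamiltonian of norm at most
$(nsh/\delta)^C$ $\delta$-simulates $H$ with at most
\[
C\big(\log n+\min\{s/n^{k-1},\,s^{1/k}\}\big)
\]
ancillas.
\end{thm}
\begin{pf}
First let $s\leq2n^k$. Choose the least power of two $r$ for which the
clock has more than $s$ values. Then $r=O(1+s/n^{k-1})$. By appending
trivial steps to (\ref{eq:length}) we can assume that the values are
exactly $0,\ldots,s$. Each step below is carried out with an error which
is a small fixed fraction of $\delta$.

{\em Step 1: The history.} Write vectors of the clock and the system as
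$x=\sum_t\ket t\otimes x_t$. For $0<\gamma\leq1$ define
\[
Kx:=(x_1-\gamma U_1x_0,\ x_2-U_2x_1,\ \ldots,\ x_s-U_sx_{s-1}).
\]
The kernel of $K$ is the range of the isometry
\[
J_\gamma y:=(1+\gamma^2s)^{-1/2}
\Big(\ket0\otimes y+\gamma\sum_{t=1}^s\ket t\otimes W_ty\Big).
\]
On the subspace $x_0=0$, the map $K$ is the identity minus a contraction
whose $s$-th power vanishes. So $K$ has a right inverse of norm at most
$s$, and the non-zero eigenvalues of $D:=s^2K^*K$ are at least one. The
operator
\[
A:=(\gamma^{-2}+s)\sum_{t=1}^s\kb tt\otimes O_t
\]
satisfies $J_\gamma^*AJ_\gamma=H$. By (P), $H_1:=A+\lambda^2D$ simulates
$H$ via $J_\gamma$. We have $\|J_\gamma-J_0\|\leq\gamma\sqrt s$, where
$J_0y=\ket0\otimes y$. So if $\gamma$ is a small multiple of
$\delta/\sqrt s$, then $H_1$ also simulates $H$ via $J_0$.

Since the $U_t$ are unitary, the diagonal blocks of $K^*K$ are scalars.
Hence
\[
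H_1=\sum_{t\geq0}\kb tt\otimes A_t+\re\sum_{t\geq1}\kb t{t-1}\otimes B_t,
\]
where $A_t$ is hermitian and $A_t,B_t$ act on the pair $(a_t,b_t)$. The
pair $(a_0,b_0)$ is arbitrary, and we put $B_0=0$. Expand
\[
A_t=\sum_{P,Q}f_{PQ}(t)P_{a_t}Q_{b_t},\qquad
B_t=\sum_{P,Q}g_{PQ}(t)P_{a_t}Q_{b_t},
\]
with $P,Q\in\{\id,X,Y,Z\}$.

{\em Step 2: The addresses.} Number the system qubits $0,\ldots,n-1$.
Append two registers of $\lceil\log_2n\rceil$ qubits with values
$\alpha,\beta$, and let $\Omega$ act on their union. Regard $t\mapsto a_t$
and $t\mapsto b_t$ as functions $a,b$ on the clock, and put
\[
D':=(\alpha-\hat a)^2+(\beta-\hat b)^2
=\alpha^2+\beta^2-2\alpha\hat a-2\beta\hat b+\widehat{a^2+b^2}.
\]
The eigenvalues of $D'$ are non-negative integers, and its kernel is the
range of the isometry
\[
J':\ket t\otimes y\mapsto\ket{t,a_t,b_t}\otimes y.
\]
With the shift $\Theta$ of the clock define
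\[
A':=\re\sum_{P,Q}P[\alpha]\,Q[\beta]\,
\big(\hat f_{PQ}+\hat g_{PQ}\,\Theta\,\Omega\big).
\]
The operator $\Theta\Omega$ maps $\ket{t-1,a_{t-1},b_{t-1}}$ to
$\sum_{u,v}\ket{t,u,v}$. All other factors are diagonal in the three
registers, and $J'^*$ retains only $(u,v)=(a_t,b_t)$. Therefore
$J'^*A'J'=H_1$. By (P), $H_2:=A'+\lambda'^2D'$ simulates $H_1$ via $J'$.
Thus $H_2$ simulates $H$ via $J'J_0$, which appends the product vector
$\ket{0,a_0,b_0}$ of $O(\log n)$ qubits.

{\em Step 3: The words.} The Hamiltonian $H_2$ is a combination of $O(1)$
products of elementary operators with at most one table each. By
Lemmas~\ref{lem:addr} and~\ref{lem:table} it is a sum of $O(r)$ compressed
words with $O(r+\log n)$ work qubits. Take the real part of the sum of the
underlying words, and add a large multiple of $\sum\kb--$ on the work
qubits. By (P) the resulting Hamiltonian $H_3$ simulates $H_2$.

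Now $H_3\succeq\id/2$ is a sum of $O(r)$ words with $O(1)$ factors of norm
$(nh/\delta)^{O(1)}$. The generators of its filters have norm $n^{O(1)}$,
independently of $h$ and $\delta$. Prop.~\ref{pro:words} gives a $k$-body
simulation of polynomial norm. The total number of ancillas is
$O(r+\log n)$. For the original value $s\leq2n^k$ this is the claimed
bound, as $s/n^{k-1}\leq2s^{1/k}$.

Finally let $s>2n^k$ and $n':=\lceil s^{1/k}\rceil$. Append $n'-n$ qubits
and apply (P) with the penalty $\sum q_j$ on them. This gives an
$n'$-qubit Hamiltonian $\succeq\id$ of length $s+n'\leq2n'^k$. The first
case applies to it and uses $O(n')$ further ancillas.
\end{pf}

\section{Lower Bounds}\label{sec:lower}

We show that both summands in Thm.~\ref{thm:upper} are necessary. The
logarithm is needed already for a single Pauli string and constant
accuracy.

\begin{pro}[Rank bound]\label{pro:rank}
If a $k$-body Hamiltonian $H'$ $\delta$-simulates
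$H=2\cdot\id+X^{\otimes n}$ with $m$ ancillas and $\delta<1/3$, then
$2^m\geq\sqrt n/(4k)$.
\end{pro}
\begin{pf}
Let $\Pi$ project onto the basis vectors whose first $n$ bits have Hamming
weight less than $n/2$. A $k$-body operator changes this weight by at most
$k$. So $(\id-\Pi)H'\Pi$ annihilates all basis vectors except those whose
weight $w$ satisfies $n/2-k\leq w<n/2$. Since
$\binom nw\leq2^n/\sqrt n$, we get
\[
\rank(H'\Pi-\Pi H')\leq2k\,2^{n+m}/\sqrt n.
\]
Multiplication by $H'^{-1}$ on both sides shows that
$\Pi H'^{-1}-H'^{-1}\Pi$ has the same rank.

On the other hand $H^{-1}=(2\cdot\id-X^{\otimes n})/3$. The commutator of
$\Pi$ with $JH^{-1}J^*$ maps $J\ket x$ to $\pm\frac13JX^{\otimes n}\ket x$
for every bit string $x$ of weight different from $n/2$. So it has at
least $2^{n-1}$ singular values equal to $1/3$. The commutator of a
projection with a hermitian operator of norm at most $\delta$ has norm at
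most $\delta$. Hence $\Pi H'^{-1}-H'^{-1}\Pi$ has rank at least $2^{n-1}$.
\end{pf}

For $s$ well below $n^k$, a count of all coupling constants yields
nothing, because the system alone has about $n^k$ of them. The next proof
shows that only the couplings which touch an ancilla count. We use the
following facts, see Chapters~2, 4 and~6 of \cite{vdD}.

\begin{fa}[Semialgebraic sets]\label{fa:sa}
The image of a semialgebraic set under a semialgebraic map is
semialgebraic and has no larger dimension, and the map has a semialgebraic
right inverse on this image. Every non-empty semialgebraic set $\Sigma$
satisfies $\dim(\overline\Sigma\setminus\Sigma)<\dim\Sigma$.
\end{fa}

\begin{pro}[Dimension bound]\label{pro:dim}
Let $P_1,\ldots,P_M$ be distinct Pauli strings on $n$ qubits, of weight
larger than $k$, and let
\[
H_c:=2\cdot\id+\sum_jc_jP_j,\qquad c\in I:=[-1/M,1/M]^M.
\]
If for all $c\in I$ and $\delta>0$ some $k$-body Hamiltonian
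$\delta$-simulates $H_c$ with $m$ ancillas, then
$M\leq4^km(n+m)^{k-1}$.
\end{pro}
\begin{pf}
Fix $Jx=x\otimes\ket{0\ldots0}$. Write a $k$-body Hamiltonian on $n+m$
qubits as $V+R$, where $V$ acts on the system and $R$ is a combination of
Pauli strings which act on at least one ancilla. The operators $R$ form a
real vector space of dimension $p\leq4^km(n+m)^{k-1}$.

Suppose that $V+R$ and $V'+R$, with the same $R$, $\delta$-simulate $H_c$
and $H_{c'}$, respectively. Put $\Delta:=V'-V$. Compressing the identity
\[
(V+R)^{-1}-(V'+R)^{-1}=(V+R)^{-1}\Delta\,(V'+R)^{-1}
\]
with $J$, and using $\id\preceq H_c,H_{c'}\preceq3\cdot\id$, gives
\[
H_c^{-1}-H_{c'}^{-1}=H_c^{-1}\Delta H_{c'}^{-1}+O(\delta+\delta\|\Delta\|).
\]
Thus $H_{c'}-H_c=\Delta+O(\delta+\delta\|\Delta\|)$. For $\delta$ below an
absolute constant $\delta_0$ this forces $\|\Delta\|=O(1)$. As $\Delta$ is
$k$-body, we have $\trace(P_j\Delta)=0$, and so
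\begin{equation}\label{eq:close}
|c_j-c_j'|=O(\delta),\qquad j=1,\ldots,M.
\end{equation}

Let $\Gamma$ be the set of triples $(\delta,R,c)$ with
$0<\delta<\delta_0$ and $c\in I$ such that $V+R$ $\delta$-simulates $H_c$
for some $k$-body $V$. It is semialgebraic. By Fact~\ref{fa:sa} there is a
semialgebraic function $f$, defined on the projection of $\Gamma$ to the
first two entries, with $(\delta,R,f(\delta,R))\in\Gamma$. The set
$\Sigma$ of all pairs $(\delta,f(\delta,R))$ has dimension at most $p+1$.

For every $c\in I$ and $0<\delta<\delta_0$ the hypothesis provides an $R$
with $(\delta,R,c)\in\Gamma$. By (\ref{eq:close}) we have
$f(\delta,R)=c+O(\delta)$ in each coordinate. Hence
$\{0\}\times I\subset\overline\Sigma\setminus\Sigma$, and
Fact~\ref{fa:sa} gives $M\leq p$.
\end{pf}

We can now determine the order of $m_k(n,s)$.

\begin{thm}\label{thm:main}
For every $k\geq2$ there are constants $c,C>0$ such that for all
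sufficiently large $n$ and all $s$ with $n\leq s\leq4^n$
\[
c\leq\frac{m_k(n,s)}{\log n+\min\{s/n^{k-1},\,s^{1/k}\}}\leq C.
\]
\end{thm}
\begin{pf}
By Lemma~\ref{lem:equiv} we can argue with simulations. The upper bound is
Thm.~\ref{thm:upper}, since its number of ancillas does not depend on $h$
or $\delta$, and since unused ancillas can be appended by (P).

Let $m=m_k(n,s)$. The Hamiltonian $2\cdot\id+X^{\otimes n}$ has length
$n\leq s$. So Prop.~\ref{pro:rank} gives
$m\geq\frac12\log_2n-\log_2(4k)$.

Put $M:=\min\{s-k,4^{n-k-1}\}$, so that $M\geq s/4^{k+1}$ for large $n$.
Choose distinct Pauli strings $Q_0=\id,Q_1,\ldots,Q_{k+M-1}$ on the last
$n-1$ qubits such that consecutive strings differ in one position. The
first $k$ steps place $X$ on $k$ fixed qubits, and the other steps follow
a Gray code over $\{\id,X,Y,Z\}$ on the remaining $n-k-1$ qubits. Let
\[
W_t:=\kb00\otimes\id+\kb11\otimes Q_t.
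\]
Then $W_tW_{t-1}^*$ acts on the first qubit and one other, and
\[
W_t^*(X\otimes\id)W_t=X\otimes Q_t.
\]
Thus all Hamiltonians $H_c$ built from the $M$ strings $X\otimes Q_t$,
$t\geq k$, have length $s$. These strings have weight larger than $k$.
Prop.~\ref{pro:dim} gives
\[
s\leq4^{2k+1}m(n+m)^{k-1}.
\]
If $m\leq n$, then $s/n^{k-1}=O(m)$. Otherwise $s^{1/k}=O(m)$. Together
with the logarithmic bound this proves the claim.
\end{pf}

\section{Irreducible Correlation}\label{sec:irr}

In this section we apply Thm.~\ref{thm:upper} to pure states and measure
the discontinuities that result.

\begin{cor}\label{cor:pure}
Let a unit vector $\psi$ of $n\geq k$ qubits be prepared from
$\ket{0\ldots0}$ by $s$ two-qubit gates. There is
\[
m=O\big(\log n+\min\{s/n^{k-1},\,s^{1/k}\}\big)
\]
such that $\chi:=\psi\otimes\ket0^{\otimes m}$ has the following
properties.
\begin{enumerate}
\item The state $\chi\chi^*$ is a limit of states with $C_{>k}=0$.
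\item For every $0<\delta\leq1/10$ there is a $k$-body Hamiltonian of norm
$((n+s)/\delta)^{O(1)}$ and spectral gap at least $1/2$ whose unique
ground state $\varphi$ satisfies $|\chi^*\varphi|^2\geq1-4\delta$.
\end{enumerate}
\end{cor}
\begin{pf}
Let $H$ be the Hamiltonian (\ref{eq:parent}). Thm.~\ref{thm:upper} and
Lemma~\ref{lem:equiv} show that
$\rho_{\beta H}\otimes\kb00^{\otimes m}$ lies in $\overline{\cG_k(n+m)}$
for all $\beta\geq1$, with one value of $m$. Letting $\beta\to\infty$ and
using Fact~\ref{fa:closure} proves (1).

Let $H'$ be the $\delta$-simulation of $H$ from Thm.~\ref{thm:upper}. The
two largest eigenvalues of $JH^{-1}J^*$ are $1$ and $1/2$. So the gap of
$H'$ is at least $1/0.6-1/0.9>1/2$. Moreover
\[
1-2\delta\leq\varphi^*JH^{-1}J^*\varphi\leq\tfrac12(1+|\chi^*\varphi|^2),
\]
which proves (2).
\end{pf}

The {\em graph state} of a graph with $n$ vertices and edge set $E$ is
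\[
\psi_E:=2^{-n/2}\sum_{x\in\{0,1\}^n}(-1)^{\sum_{\{i,j\}\in E}x_ix_j}\ket x.
\]
It is prepared by $n+|E|$ gates.

\begin{ex}[A discontinuity of nearly maximal size]
Let $\psi$ be the ring cluster state, that is, the graph state of a cycle
with $n\geq5$ vertices. Its two-party marginals are maximally mixed
\cite{HG}. Apply Coro.~\ref{cor:pure} with $k=2$, so that $m=O(\log n)$,
and put $\rho=\chi\chi^*$. Every state with the marginals $\rho^{(2)}$ has
its ancillas in the state $\ket0$. Therefore
\[
\rho^*(\rho^{(2)})=2^{-n}\id\otimes\kb00^{\otimes m},\qquad
C_{>2}(\rho)=n\log2.
\]
Yet $\rho$ is a limit of states $\rho_j=\rho^*(\rho_j^{(2)})$. Along the
convergent sequence of marginals $\rho_j^{(2)}$ the inference tends to a
pure state, while its value at the limit is maximally mixed on $n$ qubits.
So on $N=n+m$ qubits the function $C_{>2}$ jumps by $N-O(\log N)$ bits. It
never exceeds $N$ bits.
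\end{ex}

Huber and G\"uhne \cite{HG} bound the fidelity of the ring cluster state
with two-body Gibbs states on the same $n$ qubits by $1-2^{-n}$. We show
that no bound of this kind can decay faster than a power of $n$.

\begin{cor}
Let $n$ be large and $|E|\leq n^{k-1}\log n$. Then there is a $k$-body
Hamiltonian on $n$ qubits, of norm $n^{O(1)}$ and gap at least $1/2$,
whose unique ground state $\varphi$ satisfies
$|\psi_E^*\varphi|^2\geq n^{-O(1)}$. For $k=3$ this covers all graph
states.
\end{cor}
\begin{pf}
Delete $m=\lceil C\log n\rceil$ vertices and let $\psi$ be the graph state
of the induced graph. Then $\chi=\psi\otimes\ket0^{\otimes m}$ satisfies
$\psi_E^*\chi=2^{-m/2}$. For a suitable constant $C$ and large $n$, the
deleted qubits suffice as ancillas in Coro.~\ref{cor:pure}. We add a term
$q_j$ for each unused one. With $\delta=2^{-m}/32$ and a suitable phase we
get $\|\varphi-\chi\|\leq\sqrt{8\delta}=2^{-m/2}/2$. Hence
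$|\psi_E^*\varphi|^2\geq2^{-m}/4$.
\end{pf}

\begin{rem}
\begin{enumerate}
\item Let $W$ be a verification circuit with $s$ gates on $n$ qubits,
which rejects if the output qubit is $\ket1$. Consider
\[
H=\id+W^*q_{\rm out}W+\Lambda\sum_jq_j,
\]
where $j$ runs over the qubits initialized to $\ket0$. It has length
$O(s+n)$. By (P), its least eigenvalue approximates one plus the least
rejection probability of a witness. All steps in the proof of
Thm.~\ref{thm:upper} are explicit and take polynomial time. So for
$s=o(n^2)$ we obtain a reduction to a two-body Hamiltonian on $n+o(n)$
qubits. Such a size-preserving reduction is requested in the first open
question of \cite{CHLS}, whose circuits have $O(n\log^2n)$ gates.
\item Our Hamiltonians couple some ancillas to all system qubits, and we
have not optimized the exponent in their norm. We make no claim about
geometrically local interactions or about couplings of bounded strength.
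\item The lower bounds in Thm.~\ref{thm:main} concern Gibbs states, or
equivalently the simulation of a whole Hamiltonian. We leave open whether
the logarithm is also necessary for the pure states in
Coro.~\ref{cor:pure}.
\end{enumerate}
\end{rem}

\end{document}
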